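\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\mathfrak o}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\QJ}{Q_{\mathtt J}}
\newcommand{\iHk}{{}^\imath\widetilde{\mathcal H}(\Bbbk\QJ)}
\newcommand{\iHg}{{}^\imath\widetilde{\mathcal H}(\QJ)}
\newcommand{\iV}{V^{\imath}}
\newcommand{\hV}{\widehat V^{\imath}}
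\newcommand{\hv}{\widehat v}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}

\title[Creation operators in the $\imath$Hall algebra]
{Creation operators in the $\imath$Hall algebra of the Jordan quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lu, Ruan and Wang which identifies the
$\imath$Hall algebra of the Jordan quiver with a ring of symmetric functions,
and its natural basis with the $\imath$Hall-Littlewood functions. The proof
rests on three elementary identities for two operators on finite modules. It
uses no Pieri rule and no Hall number, and it does not assume the classical
case. We then derive the four $\imath$Pieri rules and the transition relations
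among generating sets from their classical counterparts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hall and $\imath$Hall algebras}

The algebra of Steinitz and Hall counts extensions of nilpotent representations
of the Jordan quiver $\QJ$ over a finite field $\Bbbk=\mathbb F_q$. It is
isomorphic to the ring of symmetric functions, and the classes of
representations become multiples of the Hall-Littlewood (HL) functions
\cite[II, III]{Mac95}. Ringel \cite{Rin90} and Bridgeland \cite{Br13} used Hall
algebras of representations and of complexes to construct quantum groups. Lu
and Wang \cite{LW19,LW20} introduced $\imath$Hall algebras, which do the same
for quantum symmetric pairs.

The $\imath$Hall algebra $\iHk$ of the Jordan quiver was determined by Lu, Ruan
and Wang \cite{LRW21}. It has a basis $[K_S]^a*[S^{(\la)}]$, where $a\ge0$,
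$\la$ is a partition, $S^{(\la)}$ is the representation of Jordan type $\la$,
and $K_S$ is the smallest nonzero acyclic complex. In its generic form $\iHg$,
one writes $t$, $K_\delta$, $\fu_\la$ for $q^{-1}$, $[K_S]$, $[S^{(\la)}]$.
The definitions are recalled in \S\ref{ss:def} and \S\ref{ss:generic}.

\subsection{The ring isomorphism}

Let $\La_{t,\theta}=\Q(t)[\theta][v_1,v_2,\ldots]$. In \cite{LRW21}, raising
operators $R_{ij}$ and lowering operators $L_{ij}$ are used to define the
Giambelli type polynomials
\begin{equation}\label{eq:giambelli}
\iV_\la=\prod_{i<j}\frac{1-\theta L_{ij}}{1-\theta tL_{ij}}\,
\frac{1-R_{ij}}{1-tR_{ij}}\;v_\la\ \in\La_{t,\theta}.
\end{equation}
They are the $\imath$HL functions if the $v_r$ are read as the one-row HL
functions, and the modified $\imath$HL functions if the $v_r$ are read as the
complete symmetric functions. Put $n(\la)=\sum_i(i-1)\la_i$. Our purpose is to
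give a simple proof of the main result of that paper.

\begin{thmA}[{\cite[Theorem C]{LRW21}}]
There is an isomorphism of $\Q(t)$-algebras $\Phi:\iHg\to\La_{t,\theta}$ with
$\Phi(K_\delta)=t^{-1}\theta$ and $\Phi(\fu_{(r)})=t^{-r}v_r$ for $r\ge1$.
It satisfies
\[
\Phi(\fu_\la)=t^{-|\la|-n(\la)}\,\iV_\la\qquad\text{for every partition }\la.
\]
\end{thmA}

The version for a fixed finite field is Theorem~\ref{thm:iso} below.

The original proof computes a Pieri rule on each side and compares the two. For
the $\iV_\la$ this takes straightening relations and two mirror identities,
which extend work of Tamvakis \cite{Tam11}. For the $\imath$Hall algebra it
takes a general product formula in semi-derived Hall algebras, the Hall numbers
of horizontal strips, and the orders of automorphism groups. The recent
analogue for the root category, due to Chen, Lu and Ruan \cite{CLR26}, is
proved along the same lines.

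\subsection{Two operators}

We obtain \eqref{eq:giambelli} directly in $\iHk$, with $t=q^{-1}$ and
$\theta=t[K_S]$. We use two generating series of operators: $U(z)$ extends a
module by a cyclic module, and $D(z)$ divides it by a cyclic submodule. They
have three properties.
\begin{enumerate}
\item Multiplication by $\sum_r t^r[S^{(r)}]z^r$ is the operator
$U(z)D(\theta z)$.
\item $U(z)D(w)=\frac{1-zw}{1-tzw}\,D(w)U(z)$.
\item Up to a power of $t$, the coefficient of $z^n$ in $U(z)D(z^{-1})^{-1}$
adds a Jordan block of size $n$ to any module which has no larger block.
\end{enumerate}
The first is read off from the definition of the product. The second is a row
operation on two relations. The third holds because an element of maximal order
generates a direct summand. Theorem~A follows by moving every $D$ to the right
with (2): the factors in \eqref{eq:giambelli} which contain $L_{ij}$ come from
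(1), and those which contain $R_{ij}$ come from (3).

The matrix entries of $U$ and $D$ are never computed. Apart from the
associativity of Hall products, the proof uses only basic homological algebra
and the structure of modules over a discrete valuation ring. The $\imath$Hall
basis, commutativity and the existence of the generic algebra are proved along
the way, and the classical theorem is recovered at $\theta=0$.

Several of the ingredients have precedents. On symmetric functions,
$U(z)D(z^{-1})^{-1}$ is Jing's vertex operator \cite{J91}, and the reordering
just described is the usual calculation with such operators. Shimozono and
Zabrocki \cite{SZ06} used creation operators to define deformed universal
characters, which in type C are the modified $\imath$HL functions at
$\theta=1$. Shimoji and Yanagida \cite{SY18} constructed Heisenberg and vertex
operators from the derived Hall algebra of $\QJ$. Property (1) is a special
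case of the product formula of \cite{LW20}. Property (2) amounts to the case of
Green's formula \cite{Gr95} used in \cite[\S4.5]{LRW21}. Operations close to
$U$ and $D$ generate Lvov's random walk on abelian $p$-groups \cite{Lv24}. What
we add is the direct proof of (3) on modules, and the observation that (1)--(3)
suffice.

\subsection{Organization}

Section~\ref{sec:V} rewrites \eqref{eq:giambelli} as a generating function, and
Section~\ref{sec:Hall} sets up the $\imath$Hall algebra. In
Section~\ref{sec:main} we prove (1)--(3) and Theorem~A.
Section~\ref{sec:appl} is not needed for Theorem~A. There we deduce the
$\imath$Pieri rules and transition relations of
\cite[Theorems A(I), A(II), B, D]{LRW21} from standard facts on HL functions.

\section{Giambelli type polynomials}\label{sec:V}

In this section $t$ and $\theta$ are indeterminates. We record the two facts
about $\iV_\la$ that we need; both are also in \cite[\S2]{LRW21}.

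Put $v_0=1$, $v_r=0$ for $r<0$, and $v_\alpha=\prod_iv_{\alpha_i}$ for an
integer vector $\alpha$. The operator $R_{ij}$ adds $1$ to $\alpha_i$ and
subtracts $1$ from $\alpha_j$, while $L_{ij}$ subtracts $1$ from both. In
\eqref{eq:giambelli} one expands the product and applies each monomial to the
index $\la$. If $\la$ has $\ell$ parts, a monomial involving an index $j>\ell$
contributes zero, since it makes the last entry that it affects negative. Set
\[
v(z)=\sum_{r\ge0}v_rz^r,\qquad F(u)=\frac{1-u}{1-tu}.
\]
Then \eqref{eq:giambelli} says that $\iV_\la$ is the coefficient of
$z^\la=z_1^{\la_1}\cdots z_\ell^{\la_\ell}$ in
\begin{equation}\label{eq:gf}
\prod_{1\le i<j\le\ell}F(z_j/z_i)\,F(\theta z_iz_j)\cdot v(z_1)\cdots v(z_\ell).
\end{equation}
Such expressions are always expanded as power series in
$z_1,z_2/z_1,\ldots,z_\ell/z_{\ell-1}$.

\begin{lemma}\label{lem:basis}
The $\iV_\la$ form a $\Z[t,\theta]$-basis of $\Z[t,\theta][v_1,v_2,\ldots]$.
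\end{lemma}

\begin{proof}
A monomial containing some $L_{ij}$ decreases $|\la|$. Any other nontrivial
monomial increases $\la$ lexicographically, and sorting the entries can only
increase it further. Thus $\iV_\la-v_\la$ is a $\Z[t,\theta]$-combination of
those $v_\mu$ for which $|\mu|<|\la|$, or $|\mu|=|\la|$ and $\mu$ is
lexicographically larger than $\la$. The transition matrix is therefore
unitriangular.
\end{proof}

\section{Generalities on the $\imath$Hall algebra}\label{sec:Hall}

This section defines $\iHk$ and describes its basis.
Proposition~\ref{prop:basis} is known from the theory of semi-derived Hall
algebras; see \cite{LRW20} and \cite[\S4.1]{LRW21}. We prove it directly.

\subsection{The definition}\label{ss:def}

Let $\oo=\Bbbk[[x]]$ and $A=\oo[\eps]/(\eps^2)$. The nilpotent representations
of $\QJ$ are the finite $\oo$-modules. Up to isomorphism these are the
$S^{(\la)}=\bigoplus_iS^{(\la_i)}$, where $S^{(r)}=\oo/x^r\oo$. The
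$1$-periodic complexes of such representations are the finite $A$-modules. We
regard an $\oo$-module as an $A$-module with $\eps=0$, and we put $K_S=A/xA$.
We write $|X|$ for cardinality and $\dim X$ for dimension over $\Bbbk$.

The homology of an $A$-module $X$ is the $\oo$-module $H(X)=\Ker\eps/\eps X$,
and $X$ is acyclic if $H(X)=0$. Free modules and $K_S$ are acyclic. If one term
of a short exact sequence is acyclic, then the other two have isomorphic
homology, by the long exact sequence. For finite $X$ put $\rk X=\dim\eps X$, so
that $\dim X=\dim H(X)+2\rk X$. We write $X\sim X'$ if $X$ and $X'$ have
isomorphic homology and equal rank, or equivalently isomorphic homology and
equal dimension.

The Hall algebra $\cH$ is the associative $\Q$-algebra whose basis consists of
the isomorphism classes of finite $A$-modules, with unit $1=[0]$ and product
\[
[X]*[Y]=\frac1{|\Hom_A(X,Y)|}\sum_{\xi\in\Ext^1_A(X,Y)}
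[\text{middle term of }\xi].
\]
Let $\cJ$ be the linear span of the differences $[X]-[X']$ with $X\sim X'$. The
\emph{$\imath$Hall algebra} $\iHk$ is the quotient of $\cH$ by the two-sided
ideal generated by $\cJ$.

To compute a product, write $X=A^n/\Omega$. In the exact sequence
\[
0\to\Hom_A(X,Y)\to Y^n\to\Hom_A(\Omega,Y)\to\Ext^1_A(X,Y)\to0,
\]
each extension class has $|Y|^n/|\Hom_A(X,Y)|$ preimages, and its middle term
is the pushout along any of them. Hence
\begin{equation}\label{eq:prod}
[X]*[Y]=\frac1{|Y|^n}\sum_{f\in\Hom_A(\Omega,Y)}[E_f],\qquad
E_f=(A^n\oplus Y)/\{(\omega,f\omega)\mid\omega\in\Omega\}.
\end{equation}

\subsection{The $\imath$Hall basis}

\begin{proposition}\label{prop:basis}
The algebra $\iHk$ is commutative. The elements $[K_S]^a*[S^{(\la)}]$ form a
basis of it, and $[X]=[K_S]^{\rk X}*[H(X)]$ for every finite $A$-module $X$.
\end{proposition}

\begin{proof}
We first show that $\cJ$ is a right ideal. For $f$ as in \eqref{eq:prod}, its
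cone $C_f$ is $Y\oplus\Omega$ with
$\eps(y,\omega)=(\eps y+f\omega,-\eps\omega)$. The cone of the embedding
$\Omega\to A^n\oplus Y$, $\omega\mapsto(\omega,f\omega)$, maps onto both $E_f$
and $C_f$. The kernels are the cone of $\mathrm{id}_\Omega$ and $A^n$
respectively, and both are acyclic. So $H(E_f)\cong H(C_f)$. Modulo $\cJ$, the
product \eqref{eq:prod} thus depends on $X$ only through $\dim X$, $n$ and the
isomorphism class of $\Omega$.

Now $\Omega$ is $\oo$-free of rank $2n$, and $H(\Omega)\cong H(X)$. As
$\eps\Omega$ is $\oo$-free, we can write $\Omega=Z\oplus Z'$ over $\oo$ with
$Z=\Ker\eps$. The map $\eps:Z'\to Z$ is injective with finite cokernel $H(X)$,
so $Z$ and $Z'$ both have rank $n$. By the Smith normal form, $n$ and $H(X)$
determine $\Omega$ up to isomorphism. Given $X\sim X'$, we may use the same $n$
for both, and we get $([X]-[X'])*[Y]\in\cJ$.

The duality $X\mapsto X^\vee=\Hom_\Bbbk(X,\Bbbk)$ induces an anti-automorphism
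of $\cH$. We have $X^\vee\sim X$, because $H(X^\vee)\cong H(X)^\vee\cong H(X)$.
So this anti-automorphism preserves $\cJ$ and is the identity on $\cH/\cJ$. It
follows that $\cJ$ is a two-sided ideal and that $\iHk=\cH/\cJ$ is commutative.
The $\sim$-classes form a basis of this quotient.

Finally, take $X=K_S$ and $\Omega=xA\cong A$ in \eqref{eq:prod}. There are
$|Y|$ maps $f$, and each $E_f$ has homology $H(Y)$ and dimension $\dim Y+2$.
Thus multiplication by $[K_S]$ keeps the homology and raises the rank by one.
This proves the remaining assertions.
\end{proof}

\section{Creation operators and the ring isomorphism}\label{sec:main}

In this section we prove properties (1)--(3) and deduce Theorem~A. Until
\S\ref{ss:generic} we fix $q$ and put
\[
t=q^{-1},\qquad \theta=t[K_S],\qquad
\hV_\la=t^{|\la|+n(\la)}[S^{(\la)}],\qquad
\hv(z)=\sum_{r\ge0}t^r[S^{(r)}]z^r.
\]
By Proposition~\ref{prop:basis}, $\iHk$ is a free $\Q[\theta]$-module on the
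classes $[M]$ of finite $\oo$-modules.

\subsection{The operators $U$ and $D$}

Angle brackets denote the $\oo$-submodule generated by the listed elements. For
$m\in M$ and $r\ge0$, let
\[
M(r,m)=(\oo\oplus M)/\gen{(x^r,m)}.
\]
This module contains $M$, with quotient $S^{(r)}$.

\begin{definition}
For $r,k\ge0$, the $\Q[\theta]$-linear operators $U_r$ and $D_k$ on $\iHk$ are
given by
\[
U_r[M]=\frac{t^r}{|M|}\sum_{m\in M}[M(r,m)],\qquad
D_k[M]=\sum_{m\in M,\ \dim\gen m=k}[M/\gen m].
\]
We set $U(z)=\sum_rU_rz^r$ and $D(z)=\sum_kD_kz^k$.
\end{definition}

The series $D(z)$ is invertible, since $D_0$ is the identity, and $D(z)1=1$.
For $m'\in M$, the fibres of $M\to M/\gen{m'}$ all have the same size, so
\begin{equation}\label{eq:UD}
U_s[M/\gen{m'}]=\frac{t^s}{|M|}\sum_{m\in M}
\big[(\oo\oplus M)/\gen{(x^s,m),(0,m')}\big].
\end{equation}

\subsection{Three identities}

\begin{lemma}[Multiplication]\label{lem:mult}
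Multiplication by $\hv(z)$ is the operator $U(z)D(\theta z)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:prod} to $Y=M$ and $X=S^{(r)}=A/\Omega$, where
$\Omega=\oo x^r\oplus\oo\eps$. An $A$-linear map $f:\Omega\to M$ is a pair
$m=f(x^r)$, $m'=f(\eps)$ subject only to $x^rm'=0$, that is, to
$k:=\dim\gen{m'}\le r$. As an $\oo$-module $E_f$ is $M(r,m)$, and
$\eps(a,y)=(0,-am')$. The image of $\eps$ is $\gen{m'}$ and its kernel is
$(x^k\oo\oplus M)/\gen{(x^r,m)}$. Hence
\[
\rk E_f=k,\qquad H(E_f)\cong(\oo\oplus M)/\gen{(x^{r-k},m),(0,m')}.
\]
Sum over $m$ and $m'$. By Proposition~\ref{prop:basis} and \eqref{eq:UD},
\[
t^r[S^{(r)}]*[M]=\sum_{k=0}^r\theta^k\,U_{r-k}D_k[M].\qedhere
\]
\end{proof}

\begin{lemma}[Commutation]\label{lem:comm}
We have $U(z)D(w)=F(zw)\,D(w)U(z)$.
\end{lemma}

\begin{proof}
Let $D=\sum_kD_k$, so that $D[M]=\sum_{m'\in M}[M/\gen{m'}]$. Each element of
$M(r,m)$ has a unique representative $(a,m')$ in which $a\in\Bbbk[x]$ has
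degree less than $r$. Therefore
\[
DU_r[M]=\sum_a\ \frac{t^r}{|M|}\sum_{m,m'\in M}
\big[(\oo\oplus M)/\gen{(x^r,m),(a,m')}\big].
\]
Fix $a$, and let $x^s=\gcd(x^r,a)$. Some matrix in $GL_2(\oo)$ carries the pair
$(x^r,a)$ to $(x^s,0)$. Apply it to the two relations. This does not change the
submodule they generate, and it permutes the pairs $(m,m')\in M^2$. By
\eqref{eq:UD}, the term indexed by $a$ is thus $t^{r-s}U_sD[M]$.

We have $s=r$ only for $a=0$, and each $s<r$ occurs for $(1-t)q^{r-s}$ values
of $a$. So
\[
DU_r[M]=U_rD[M]+(1-t)\sum_{s<r}U_sD[M].
\]
Collecting the modules of dimension $\dim M+r-k$ gives
\[
D_kU_r=U_rD_k+(1-t)\sum_{j=1}^{\min(r,k)}U_{r-j}D_{k-j}.
\]
This is the assertion, since $F(u)^{-1}=1+(1-t)\sum_{j\ge1}u^j$.
\end{proof}

For $n\ge0$ define the operator $B_n$ by
$B_n[M]=t^{n+\dim M}[S^{(n)}\oplus M]$.

\begin{lemma}[Creation]\label{lem:create}
If $x^nM=0$, then $B_n[M]$ is the coefficient of $z^n$ in
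$U(z)D(z^{-1})^{-1}[M]$.
\end{lemma}

\begin{proof}
Let $r\ge n$, $m\in M$ and $k=\dim\gen m$. The class of $(1,0)$ in $M(r,m)$
generates a copy of $S^{(r+k)}$, with quotient $M/\gen m$. Since $x^{r+k}$
kills $M(r,m)$, this cyclic submodule has maximal order, and so it is a direct
summand:
\[
M(r,m)\cong S^{(r+k)}\oplus M/\gen m.
\]
As $t^r/|M|=t^{(r+k)+\dim M/\gen m}$, it follows that
\[
U_r=\sum_{k\ge0}B_{r+k}D_k\qquad(r\ge n)
\]
on the span of the modules killed by $x^n$. Write
$D(w)^{-1}=\sum_j\overline D_jw^j$. Each $\overline D_j$ is a polynomial in the
$D_k$ and lowers dimension by $j$. Hence it preserves this span, and the
following sums are finite:
\[
\sum_{j\ge0}U_{n+j}\overline D_j[M]
=\sum_{j,k\ge0}B_{n+j+k}D_k\overline D_j[M]=B_n[M].\qedhere
\]
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{thm:iso}
The homomorphism of $\Q[\theta]$-algebras
\[
\Q[\theta][v_1,v_2,\ldots]\longrightarrow\iHk,\qquad v_r\longmapsto t^r[S^{(r)}],
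\]
is an isomorphism. It sends $\iV_\la$, taken at $t=q^{-1}$, to $\hV_\la$.
\end{theorem}

\begin{proof}
Let $\la$ have $\ell$ parts, and put $W=U(z_1)\cdots U(z_\ell)1$. Since
$|\la|+n(\la)=\sum_ii\la_i$, we have $\hV_\la=B_{\la_1}\cdots B_{\la_\ell}1$.
The parts of $\la$ weakly decrease, so Lemma~\ref{lem:create} applies to each
factor. Thus $\hV_\la$ is the coefficient of $z^\la$ in
\[
U(z_1)D(z_1^{-1})^{-1}\cdots U(z_\ell)D(z_\ell^{-1})^{-1}\,1
=\prod_{i<j}F(z_j/z_i)\cdot W.
\]
Here we used $D(w)1=1$, and Lemma~\ref{lem:comm} in the form
$D(w)^{-1}U(z)=F(zw)U(z)D(w)^{-1}$. In the same way,
Lemmas~\ref{lem:mult} and \ref{lem:comm} give
\[
\hv(z_1)*\cdots*\hv(z_\ell)
=U(z_1)D(\theta z_1)\cdots U(z_\ell)D(\theta z_\ell)\,1
=\prod_{i<j}F(\theta z_iz_j)^{-1}\cdot W.
\]
Eliminating $W$, we find that $\hV_\la$ is the coefficient of $z^\la$ in
\[
\prod_{i<j}F(z_j/z_i)\,F(\theta z_iz_j)\cdot\hv(z_1)*\cdots*\hv(z_\ell).
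\]
By \eqref{eq:gf}, this coefficient is the image of $\iV_\la$. So the
homomorphism takes a $\Q[\theta]$-basis to a $\Q[\theta]$-basis, by
Lemma~\ref{lem:basis} and Proposition~\ref{prop:basis}.
\end{proof}

\subsection{The generic algebra}\label{ss:generic}

Let $t$ and $\theta$ be indeterminates again. The generic $\imath$Hall algebra
$\iHg$ has the $\Q(t)$-basis $K_\delta^a*\fu_\la$. Its structure constants are
the Laurent polynomials in $t$ whose values at $t=q^{-1}$, for every prime
power $q$, are the structure constants of the basis $[K_S]^a*[S^{(\la)}]$. Such
polynomials are unique, and the next argument also shows that they exist.

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:basis}, the elements
$(t^{-1}\theta)^a\,t^{-|\la|-n(\la)}\iV_\la$ form a $\Q(t)$-basis of
$\La_{t,\theta}$ with structure constants in $\Z[t,t^{-1}]$. By
Theorem~\ref{thm:iso}, these constants specialize at each $t=q^{-1}$ to those
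of the basis $[K_S]^a*[S^{(\la)}]$. Hence they are the structure constants of
$\iHg$, and matching the two bases defines $\Phi$. The formula for
$\Phi(\fu_{(r)})$ holds because $\iV_{(r)}=v_r$.
\end{proof}

\section{$\imath$Pieri rules and transition relations}\label{sec:appl}

In this section we compare the $\imath$Hall product with the ordinary product
of symmetric functions, and recover the other theorems stated in the
introduction of \cite{LRW21}. We return to $t=q^{-1}$ and $\theta=t[K_S]$.

\subsection{Two products on symmetric functions}

Let $\La$ be the ring of symmetric functions over $\Q$. We follow the notation
of \cite[III]{Mac95}. In particular $\varphi_r(t)=\prod_{i=1}^r(1-t^i)$ and
$b_\la=\prod_i\varphi_{m_i(\la)}(t)$, and the HL functions $P_\la$ and
$Q_\la=b_\la P_\la$ are dual bases for the HL scalar product. Write $g^\perp$
for the adjoint of multiplication by $g$. By \cite[III, \S\S2, 4]{Mac95},
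\[
Q(z):=\sum_{r\ge0}Q_{(r)}z^r=\exp\Big(\sum_{n\ge1}\frac{1-t^n}np_nz^n\Big),
\qquad p_n^\perp=\frac n{1-t^n}\frac\partial{\partial p_n},
\qquad P_{(1^r)}=e_r,
\]
and $Q_\la$ is the value of $\iV_\la$ at $\theta=0$, $v_r=Q_{(r)}$.

We now identify $\iHk$ with $\La[\theta]$ \emph{as a $\Q[\theta]$-module}, by
$\hV_\la\leftrightarrow Q_\la$. Juxtaposition denotes the ordinary product,
while $*$ and $\exp_*$ refer to the $\imath$Hall product.

The matrix of $U_r$ does not involve $\theta$. So Lemma~\ref{lem:mult} and
Theorem~\ref{thm:iso}, read modulo $\theta$, show that $U(z)$ is ordinary
multiplication by $Q(z)$. By Lemma~\ref{lem:comm}, $D(w)$ multiplies
$Q(z_1)\cdots Q(z_\ell)$ by $\prod_iF(wz_i)^{-1}$. The operator $Q^\perp(w)$,
which is the substitution $p_n\mapsto p_n+w^n$, does the same. Hence
$D(w)=Q^\perp(w)$.

The next statement is a Wick formula; see \cite{FJK13} for this point of view
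on products of universal characters.

\begin{proposition}\label{prop:wick}
For $c_1,c_2,\ldots\in\Q$, put
\[
G(z)=\exp\Big(\sum_{n\ge1}\frac{c_n}np_nz^n\Big),\qquad
\gamma_G=\exp\Big(-\sum_{n\ge1}\frac{c_n^2\,\theta^nz^{2n}}{n(1-t^n)}\Big).
\]
Then, for all $g\in\La[\theta]$,
\begin{align}
G(z)*g&=G(z)\,G^\perp(\theta z)\,g
=\gamma_G\,G^\perp(\theta z)\big(G(z)g\big),\label{eq:wick1}\\
G(z)&=\gamma_G^{1/2}\exp_*\Big(\sum_{n\ge1}\frac{c_n}np_nz^n\Big).
\label{eq:wick2}
\end{align}
\end{proposition}

\begin{proof}
The operators $\alpha=\sum_nc_np_nz^n/n$ and
$\beta=\sum_nc_n\theta^np_n^\perp z^n/n$ have the scalar commutator
$[\alpha,\beta]=\log\gamma_G$. Hence
\begin{equation}\label{eq:bch}
e^\alpha e^\beta=\gamma_G^{1/2}e^{\alpha+\beta}=\gamma_G\,e^\beta e^\alpha.
\end{equation}
For $G=Q$, the left side is a $*$-multiplication operator by
Lemma~\ref{lem:mult}. So are $e^{\alpha+\beta}$ and its logarithm, and
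therefore each $p_n+\theta^np_n^\perp$. Evaluation at $1$ shows that this last
operator is $*$-multiplication by $p_n$. For arbitrary $G$, it follows that
\eqref{eq:bch} is $*$-multiplication by the right side of \eqref{eq:wick2}.
Since $e^\alpha e^\beta1=G(z)$, both formulas follow.
\end{proof}

For $G=Q$ we have $\gamma_G=F(\theta z^2)$. For $G=\sum_re_rz^r$ and
$G=\sum_rh_rz^r$ we have $c_n=(-1)^{n-1}$ and $c_n=1$. In both cases, by
Euler's identity \cite[I, \S2, Ex.~4]{Mac95}, $\gamma_G$ equals
\begin{equation}\label{eq:euler}
\gamma(z):=\exp\Big(\sum_{n\ge1}\frac{[K_S]^nz^{2n}}{n(1-q^n)}\Big)
=\sum_{i\ge0}\frac{[K_S]^iz^{2i}}{\varphi_i(q)}
=\sum_{i\ge0}\frac{(-1)^it^{\binom i2}}{\varphi_i(t)}\theta^iz^{2i}.
\end{equation}
This series is written $\exp_q\big([K_S]z^2/(1-q)\big)$ in \cite{LRW21}.

\subsection{The four $\imath$Pieri rules}

Write $\nu\xrightarrow{r}\la$ if $\la-\nu$ is a horizontal $r$-strip. The
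classical Pieri rules are
\begin{equation}\label{eq:pieri}
Q_{(r)}P_\nu=\sum_{\nu\xrightarrow{r}\la}\varphi_{\la/\nu}P_\la,\qquad
Q_{(r)}Q_\nu=\sum_{\nu\xrightarrow{r}\la}\psi_{\la/\nu}Q_\la,\qquad
e_rP_\nu=\sum_\la f^\la_{\nu,(1^r)}P_\la.
\end{equation}
See \cite[III, (5.7), (5.7$'$), (3.2)]{Mac95}, where the coefficients are given
as explicit polynomials in $t$. The last one vanishes unless $\la-\nu$ is a
vertical $r$-strip. Let $F_0=1$ and $F_i=t^i-t^{i-1}$ $(i\ge1)$ be the
coefficients of $F$.

\begin{corollary}[{\cite[Theorems A(I), A(II), B]{LRW21}}]
In $\La_{t,\theta}$ we have
\begin{align*}
\iV_\mu\,v_r
&=\sum_{a+b=r}\ \sum_{\nu\xrightarrow{a}\mu,\ \nu\xrightarrow{b}\la}
\theta^a\varphi_{\mu/\nu}\psi_{\la/\nu}\,\iV_\la\\
&=\sum_{a+b+2i=r}\ \sum_{\la\xrightarrow{a}\xi,\ \mu\xrightarrow{b}\xi}
F_i\,\theta^{a+i}\varphi_{\xi/\la}\psi_{\xi/\mu}\,\iV_\la,\\
\iV_\mu\,\iV_{(1^r)}
&=\varphi_r(t)\sum_{a+b=r}\ \sum_{\nu,\la}
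\theta^a\frac{b_\nu}{b_\la}f^\mu_{\nu,(1^a)}f^\la_{\nu,(1^b)}\,\iV_\la\\
&=\varphi_r(t)\sum_{a+b+2i=r}\ \sum_{\xi,\la}
\frac{(-1)^it^{\binom i2}}{\varphi_i(t)}\,\theta^{a+i}\frac{b_\mu}{b_\xi}
f^\xi_{\la,(1^a)}f^\xi_{\mu,(1^b)}\,\iV_\la.
\end{align*}
\end{corollary}

\begin{proof}
The coefficients are rational in $t$, so it suffices to treat $t=q^{-1}$ for
all $q$. By Theorem~\ref{thm:iso}, we must expand $Q_{(r)}*Q_\mu$ and
$\varphi_r(t)\,e_r*Q_\mu$ in the basis $Q_\la$. By \eqref{eq:pieri} and
duality,
\[
Q_{(a)}^\perp Q_\mu=\sum_{\nu\xrightarrow{a}\mu}\varphi_{\mu/\nu}Q_\nu,\qquad
e_a^\perp Q_\mu=\sum_\nu f^\mu_{\nu,(1^a)}Q_\nu,\qquad
e_bQ_\nu=\sum_\la\frac{b_\nu}{b_\la}f^\la_{\nu,(1^b)}Q_\la.
\]
Now take the coefficient of $z^r$ in the two expressions in \eqref{eq:wick1},
with $g=Q_\mu$. The choice $G=Q$ gives the first two formulas. The choice
$G=\sum_re_rz^r$ gives the last two, by \eqref{eq:euler}.
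\end{proof}

\subsection{Transition relations}

Put $[[\la]]=[S^{(\la)}]/|\Aut S^{(\la)}|$. The generating sets considered in
\cite{LRW21} are given by
\begin{align*}
\widehat E(z)&=\sum_{r\ge0}q^{\binom r2}[[(1^r)]]z^r,&
\widehat H(z)&=\sum_\la[[\la]]z^{|\la|},\\
\widehat\Theta(z)&=\sum_{r\ge0}[S^{(r)}]z^r,&
\widehat P_r&=\sum_{|\la|=r}\varphi_{\ell(\la)-1}(q)[[\la]].
\end{align*}

\begin{corollary}[{\cite[Theorem D]{LRW21}}]
With all products and quotients taken in $\iHk[[z]]$, we have
\begin{gather*}
\widehat E(z)=\gamma(z)^{1/2}
\exp_*\Big(\sum_{r\ge1}\frac{(-1)^{r-1}}r\widehat P_rz^r\Big),\qquad
\widehat H(z)=\gamma(z)^{1/2}\exp_*\Big(\sum_{r\ge1}\frac1r\widehat P_rz^r\Big),\\
\widehat\Theta(z)=\Big(\frac{1-q[K_S]z^2}{1-[K_S]z^2}\Big)^{1/2}
\exp_*\Big(\sum_{r\ge1}\frac{q^r-1}r\widehat P_rz^r\Big),\\
\widehat H(z)*\widehat E(-z)=\gamma(z),\qquad
\widehat\Theta(z)=(1-q[K_S]z^2)\frac{\widehat E(-z)}{\widehat E(-qz)}
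=\frac1{1-[K_S]z^2}\,\frac{\widehat H(qz)}{\widehat H(z)}.
\end{gather*}
\end{corollary}

\begin{proof}
We have $|\Aut S^{(\la)}|=q^{|\la|+2n(\la)}b_\la$ by \cite[II, (1.6)]{Mac95},
so $[[\la]]=t^{n(\la)}P_\la$ under our identification. Moreover, by
\cite[III, \S4, Ex.~1 and \S7, Ex.~2]{Mac95},
\[
h_r=\sum_{|\la|=r}t^{n(\la)}P_\la,\qquad
p_r=\sum_{|\la|=r}\varphi_{\ell(\la)-1}(t^{-1})\,t^{n(\la)}P_\la.
\]
Thus $\widehat E(z)=\sum_re_rz^r$, $\widehat H(z)=\sum_rh_rz^r$,
$\widehat\Theta(z)=Q(qz)$ and $\widehat P_r=p_r$. The first three formulas are
\eqref{eq:wick2} with $c_n=(-1)^{n-1}$, $c_n=1$ and $c_n=q^n-1$. The others
follow from these, because $\gamma(-z)=\gamma(z)$ and
$\gamma(qz)/\gamma(z)=(1-[K_S]z^2)(1-q[K_S]z^2)$.
\end{proof}

\end{document}
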